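# Deflection of light by magnetars of arbitrary orientation and compactness in the generalized Born-Infeld electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the bending of light by a massive magnetic dipole in the generalized Born-Infeld electrodynamics without assuming weak gravity. To second order in the dipole moment we obtain both components of the deflection for any orientation, either polarization and any impact parameter above the capture value. The result is exact in the mass and includes the gravity of the magnetic field. We prove that the nonlinear electrodynamic bending is always attractive and strictly exceeds its flat-space value. For equatorial rays on the Schwarzschild background we also obtain a convergent expansion to all orders in the dipole moment. For a ray grazing the equator of a typical neutron star, the nonlinear bending is more than 26 times the known leading term at the same dipole moment and impact parameter.

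*Keywords:* deflection of light, Born-Infeld electrodynamics, magnetar

## I. Introduction

In nonlinear electrodynamics a magnetized vacuum acts as a refracting medium, so a magnetar deflects light through its magnetic field as well as its mass. For a ray in the equatorial plane of a dipole $\mu$, Kim [1] obtained

$$
\Delta\varphi=\frac{4GM}{b}-\frac{3\pi}{32}\frac{G\mu^2}{b^4}+\frac{15\pi}{16}\frac{\mu^2}{\beta^2b^6},\tag{1}
$$

where $M$ is the mass, $b$ the impact parameter and $\beta$ a Born-Infeld parameter. The last term matters only near the star. There $GM/b$ is not small, and the omitted terms that mix $M$ with $\mu$ are needed.

Equatorial bending was computed earlier by Denisov, Denisova and Svertilov [2]. Kim and Lee [3] treated an arbitrary orientation in flat space. Later work added an electric charge [4] and applied the Gauss-Bonnet method [5]. Kim [6] studied strong equatorial deflection with a metric truncated at first order in $G$, and left the general orientation open. Porto et al. [7] recently considered equatorial rays in the Schwarzschild metric, keeping the flat-space dipole and dropping the mixed terms of the optical metric.

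The purpose of this paper is to remove the restrictions to the equator and to weak gravity, and on the equator also the restriction to leading order in $\mu$. We use the known relativistic dipole field [8] and the exterior metric of Konno, Obata and Kojima [9]. To our knowledge the resulting bending angles, Eqs. (12), (27) and (28), and the inequality (34) are new.

In Sec. II we construct the nonlinear dipole on the Schwarzschild background and find the equatorial angle to all orders. In Sec. III we include the gravity of the field, treat an arbitrary orientation and prove the inequality. Sec. IV contains estimates for magnetars, and Sec. V our conclusions. We use Gaussian units with $G=c=1$. Rays are assumed to stay outside the star, and bending toward the star is counted as positive.

## II. Bending angle to all orders using geometric optics

The generalized Born-Infeld Lagrangian is [10]

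$$
\mathcal L=\beta^2\left(1-\sqrt{1+\frac{\mathbf B^2-\mathbf E^2}{\beta^2}-\frac{(\mathbf E\cdot\mathbf B)^2}{\beta^2\gamma^2}}\right).\tag{2}
$$

Put $\mathcal R=(1+\mathbf B^2/\beta^2)^{1/2}$. Linearizing $\mathbf D=\partial\mathcal L/\partial\mathbf E$ and $\mathbf H=-\partial\mathcal L/\partial\mathbf B$ about a magnetic background gives

$$
\mathcal R\,\delta\mathbf D=\delta\mathbf E+\frac{\mathbf B(\mathbf B\cdot\delta\mathbf E)}{\gamma^2},\qquad
\mathcal R\,\delta\mathbf H=\delta\mathbf B-\frac{\mathbf B(\mathbf B\cdot\delta\mathbf B)}{\beta^2+\mathbf B^2}.\tag{3}
$$

Plane waves therefore obey $(1+\eta\mathbf B^2)\omega^2=\mathbf k^2+\eta(\mathbf k\cdot\mathbf B)^2$. Here $\eta=1/\beta^2$ for the mode polarized perpendicular to the plane of $\mathbf k$ and $\mathbf B$, and $\eta=1/\gamma^2$ for the parallel mode. Inverting this quadratic form shows that rays in a static spacetime $ds^2=g_{tt}dt^2-dl^2$ are geodesics of the Fermat metric

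$$
dt^2=\frac{dl^2+\eta\,|\mathbf B\times d\mathbf l|^2}{g_{tt}}.\tag{4}
$$

This is the usual effective geometry [11], and it is exact in $\mathbf B$.

In this section the spacetime is Schwarzschild. We write $u=2M/r$ and $f=1-u$. The magnetostatic equations are

$$
\sqrt f\,\mathbf H=-\nabla\Phi,\qquad \nabla\cdot\mathbf B=0,\qquad \mathbf B=\mathbf H\,(1-\mathbf H^2/\beta^2)^{-1/2}.
$$

Let $\theta$ be the angle from the dipole axis, and define $\langle\Phi,\Psi\rangle=\Phi_r\Psi_r+\Phi_\theta\Psi_\theta/(r^2f)$, so that $\mathbf H^2=\langle\Phi,\Phi\rangle$. Then

$$
f\,\partial_r(r^2\partial_r\Phi)+\Delta_\Omega\Phi=-\frac{r^2f\,\langle\Phi,\langle\Phi,\Phi\rangle\rangle}{2(\beta^2-\langle\Phi,\Phi\rangle)},\tag{5}
$$

where $\Delta_\Omega$ is the Laplacian of the unit sphere.

The linear dipole solution [8] is $\Phi_0=\mu fK\cos\theta/r^2$, where

$$
F=-\frac{3}{u^3}\Big(\ln f+u+\frac{u^2}{2}\Big)=\sum_{j\ge0}\frac{3u^j}{j+3},\qquad
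K=\frac3f-2F=\sum_{j\ge0}\frac{3(j+1)}{j+3}u^j.\tag{6}
$$

These functions satisfy $uF'=K-F$ and $uK'=3/f^2-3K$. If $\mathbf m$ is the unit vector along the dipole and $m_r=\mathbf m\cdot\hat{\mathbf r}$, the linear field is

$$
\mathbf B=\frac{\mu}{r^3}\left[2Fm_r\hat{\mathbf r}-\sqrt f\,K(\mathbf m-m_r\hat{\mathbf r})\right].\tag{7}
$$

We look for the nonlinear solution with no independent higher multipoles in the form

$$
\Phi=\Phi_0+\Psi,\qquad \Psi=\sum_{N\ge8}\ \sum_{3\ell\le N+1}\Psi_{N\ell}\,r^{-N}P_\ell(\cos\theta).
$$

The terms of $\langle\Phi,\Phi\rangle$ have $N\ge6$ and $3\ell\le N$. The right side of Eq. (5) thus has the same form as $\Psi$. Calling its coefficients $\Sigma_{N\ell}$, we have

$$
[N(N-1)-\ell(\ell+1)]\Psi_{N\ell}=2M(N-1)(N-2)\Psi_{N-1,\ell}+\Sigma_{N\ell}.\tag{8}
$$

Since $\Sigma_{N\ell}$ involves only lower orders, this determines every coefficient. Only odd $\ell$ occur.

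To prove convergence, fix $R\ge3M$ and rescale $r$ and $\Phi$ so that $R=\beta=1$. Define $\|\Psi\|_j=\sum(1+N)^j|\Psi_{N\ell}|$. These norms are submultiplicative, because $P_\ell P_{\ell'}$ is a convex combination of the $P_k$ with $|\ell-\ell'|\le k\le\ell+\ell'$. The identity

$$
2\,\partial_\theta P_\ell\,\partial_\theta P_{\ell'}=[\Delta_\Omega+\ell(\ell+1)+\ell'(\ell'+1)]P_\ell P_{\ell'}
$$

gives $\|\partial_\theta P_\ell\,\partial_\theta P_{\ell'}\|_0\le2\ell\ell'$. For series with $\ell\le N$ it follows that

$$
\|\langle\Phi,\Psi\rangle\|_j\le C\|\Phi\|_{j+1}\|\Psi\|_{j+1},\qquad j=0,1,\tag{9}
$$

where $C$ is an absolute constant because $2M\le2/3$. Hence $\Phi\mapsto\Sigma$ is analytic from a small ball in the norm $\|\cdot\|_2$ to the norm $\|\cdot\|_0$, and it starts at cubic order.

In the range of indices of $\Psi$ we have $\ell(\ell+1)\le\frac3{14}N(N-1)$. Summing absolute values in Eq. (8), first up to a finite $N$, gives

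$$
\Big(\frac{11}{14}-\frac23\Big)\sum N(N-1)|\Psi_{N\ell}|\le\|\Sigma\|_0 .
$$

For small $\mu$, the iteration of Eq. (5) therefore maps the ball $\|\Psi\|_2\le|\mu|$ into a ball of radius $O(|\mu|^3)$, with Lipschitz constant $O(\mu^2)$. It is a contraction. The series thus converges with two derivatives on $r\ge R$, and is analytic in $\mu$, whenever $|\mu|/\beta R^3$ is below an absolute constant.

For $M=0$ the leading source is $-\mu^3(18P_1+6P_3)/\beta^2r^8$, so that

$$
\Psi=-\frac{\mu^3}{\beta^2r^8}\Big(\frac{P_1}{3}+\frac{3P_3}{22}\Big)+\cdots,\qquad
\mathbf B^2\big|_{\theta=\pi/2}=\frac{\mu^2}{r^6}\Big(1+\frac{49}{66}\frac{\mu^2}{\beta^2r^6}+\cdots\Big).\tag{10}
$$

The analogous first correction in quantum electrodynamics was studied in [12].

On the equator $\mathbf B$ is normal to the plane, and Eq. (4) describes a medium with index $n=(1+\eta\mathbf B^2)^{1/2}$. With $y=1/r$ and turning point $y_0$, conservation of angular momentum gives

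$$
\Delta\varphi+\pi=2\int_0^{y_0}\frac{b\,dy}{\sqrt{n^2-b^2y^2f}}.\tag{11}
$$

We use Lagrange inversion, as is done for post-Minkowskian scattering angles [13]. Put $w=y\sqrt f/n$. Since $n$ is analytic at $y=0$, we can write $dy/n=\sum d_Nw^Ndw$, where $d_N$ is the residue of $dy/(nw^{N+1})$. Integration over $0\le w\le1/b$ yields

$$
\Delta\varphi=\sum_{N\ge1}\frac{c_N}{b^N}\,[y^N]\frac{(1+\eta\mathbf B^2)^{N/2}}{(1-2My)^{(N+1)/2}},\qquad
c_N=\int_{-\pi/2}^{\pi/2}\cos^N\!\chi\,d\chi ,\tag{12}
$$

where $[y^N]$ denotes the coefficient of $y^N$. Equations (8) and (12) give the equatorial angle to all orders in $M$ and $\mu$. The series converges for sufficiently large $b$.

The terms without $\mu$ form the Schwarzschild angle $\varphi_S=4M/b+15\pi M^2/4b^2+\cdots$. The terms of order $\mu^2$ are

$$
\begin{aligned}
\Delta\varphi_{NL}&=\frac{\eta\mu^2}{2b^6}\sum_{j\ge0}(j+6)\,c_{j+6}\Big(\frac{2M}{b}\Big)^j[u^j]\frac{K^2}{f^{(j+5)/2}}\\
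&=\frac{\eta\mu^2}{b^6}\left[\frac{15\pi}{16}+\frac{192}{5}\frac Mb+\frac{6783\pi}{64}\frac{M^2}{b^2}+\frac{423936}{175}\frac{M^3}{b^3}+\cdots\right].
\end{aligned}\tag{13}
$$

The first term is that of Eq. (1). We show in Sec. III that this series converges for every $b>3\sqrt3M$.

At $M=0$, Eqs. (10) and (12) with $c_{12}=231\pi/1024$ give the next order in the field,

$$
\Delta\varphi\big|_{\mu^4}=\frac{21\pi}{1024}\Big(165\,\eta+\frac{49}{\beta^2}\Big)\frac{\eta\mu^4}{b^{12}}.\tag{14}
$$

The closed expression in Sec. II of [1] would give $-693\pi\eta^2\mu^4/1024b^{12}$, of the opposite sign. It uses a straight path and the Maxwell dipole, and so is valid only at order $\mu^2$.

If the star lies inside its photon sphere, the critical impact parameter is the minimum of $nr/\sqrt f$. To first order we can evaluate this at $r=3M$, where $K=\frac{27}{4}(4-3\ln3)$:

$$
b_c=3\sqrt3M\left[1+\frac{(4-3\ln3)^2}{96}\frac{\eta\mu^2}{M^6}+O(\mu^4)\right].\tag{15}
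$$

This shift is absent in the truncated metric of [6].

## III. Bending angle for arbitrary orientation using geodesic equation

We now couple Eq. (2) to gravity and work to order $\mu^2$, keeping the total mass $M$ exact. At this order the source is the Maxwell stress tensor of Eq. (7). The metric is

$$
ds^2=f(1+2h)dt^2-f^{-1}(1+2g)dr^2-r^2(1+2k)d\Omega^2,\tag{16}
$$

with $h=h_0+h_2P_2(\cos\theta)$, $g=g_0+g_2P_2(\cos\theta)$ and $k=k_2P_2(\cos\theta)$.

In Eqs. (17)–(19) we measure these functions in units of $\mu^2/(2M)^4$. Put $v=h_2+k_2$ and $V=u^3K/3=1/f-f+2\ln f$, so that $V'=u^2/f^2$. The exterior Einstein equations of [9] become

$$
\begin{gathered}
g_0=-\tfrac13u^4FK,\qquad (h_0+g_0)'=-\frac{6V^2}{u^3},\qquad h_2+g_2=\frac{6fV^2}{u^2},\\
v'=\frac{h_2+6V}{f}-\frac{3(4-u)V^2}{u^3},\\
u^2h_2'=u(2-u)v'+4v-\frac{6V^2}{u}+\frac{12uV}{f}-\frac{6u^4}{f^2}.
\end{gathered}\tag{17}
$$

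Their asymptotically flat solution [9] can be put in the following form, which is checked by substitution:

$$
\begin{aligned}
h_0+g_0&=\frac{3V^2}{u^2}-\frac{3(2+f)V}{f}+\frac{3u^3}{f^2},\\
h_2&=\frac{3fV^2}{u^2}+\frac{3u^2V}{2f}-\frac{3u^3(2-u)}{2f^2}+\kappa\Big[\frac{5u(2-u)}{2f}-\frac{15fV}{u^2}\Big],\\
v&=\Big(\frac{6f}{u^2}+\frac94\Big)V^2-\frac{3u(2-u)V}{f}+\frac{3u^4}{4f^2}+\kappa\Big[\frac{15(2-u)V}{2u}-\frac{5u^2}{f}\Big].
\end{aligned}\tag{18}
$$

Here $\kappa=3-2MQ/\mu^2$, and $Q$ is the mass quadrupole, defined by $h_2\sim-Q/r^3$ in ordinary units. It depends on the stellar interior and is counted as $O(\mu^2)$. For $Q=0$, the case considered in [1], we have up to $O(u^6)$

$$
\begin{gathered}
h_0=\tfrac16u^4+\tfrac7{20}u^5,\qquad g_0=-\tfrac13u^4-\tfrac34u^5,\\
h_2=\tfrac13u^4+\tfrac{11}{21}u^5,\qquad g_2=\tfrac13u^4+\tfrac{17}{21}u^5,\qquad k_2=-\tfrac16u^4-\tfrac4{21}u^5 .
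\end{gathered}\tag{19}
$$

A general ray is not planar, so we perturb about the Schwarzschild ray with the same incoming asymptote. Let $x=b/r$ and $\epsilon=2M/b$, so that $u=\epsilon x$. A dot denotes the derivative with respect to the orbital angle $\phi$, measured from the point of closest approach. For $b>3\sqrt3M$ the unperturbed ray obeys

$$
\dot x^2=1-x^2+\epsilon x^3,\qquad |\phi|<\tfrac12(\pi+\varphi_S).\tag{20}
$$

Let $\mathbf e_1$ point to the closest approach, let $\mathbf e_2$ be the direction of motion there, and set $\mathbf e_3=\mathbf e_1\times\mathbf e_2$ and $m_i=\mathbf m\cdot\mathbf e_i$. The components of $\mathbf m$ along the incoming impact vector and the incoming direction are

$$
m_b=m_1\cos\frac{\varphi_S}2-m_2\sin\frac{\varphi_S}2,\qquad m_{\rm in}=m_1\sin\frac{\varphi_S}2+m_2\cos\frac{\varphi_S}2 .
$$

Along this ray the local direction is $\hat{\mathbf v}=-\dot x\,\hat{\mathbf r}+\sqrt f\,x\,\hat{\boldsymbol\phi}$, and $dt=b\,d\phi/(fx^2)$. By Eqs. (4) and (16), the dipole multiplies the Fermat length element by $1+\nu$, where

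$$
\nu=g-h+fx^2(k-g)+\tfrac12\eta\,|\mathbf B\times\hat{\mathbf v}|^2 .\tag{21}
$$

Define the delay $T=\int\nu\,dt$ along the unperturbed ray. The terms in $m_1m_2$ are odd in $\phi$ and drop out, leaving

$$
T=\sum_{i=1}^3T_i(b)\,m_i^2,\qquad T_i=T_i^G+T_i^{NL}.\tag{22}
$$

The gravitational part is

$$
\begin{gathered}
T_i^G=b\int\big[w_0+w_2P_2(\hat{\mathbf r}\cdot\mathbf e_i)\big]d\phi,\\
w_0=\frac{g_0-h_0}{fx^2}-g_0,\qquad w_2=\frac{g_2-h_2}{fx^2}+k_2-g_2 .
\end{gathered}\tag{23}
$$

The nonlinear part follows from Eq. (7):

$$
\begin{gathered}
T_i^{NL}=\frac{\eta\mu^2}{2b^5}\int x^4A_i^2\,d\phi,\\
A_1=2Fx\cos\phi+K\dot x\sin\phi,\qquad A_2=2Fx\sin\phi-K\dot x\cos\phi,\qquad A_3=K .
\end{gathered}\tag{24}
$$

The delay determines the deflection by canonical perturbation theory. We give the argument because, for a curved ray, it matters what is held fixed. In asymptotically Cartesian coordinates the geodesic Hamiltonian is $(1-\nu)\mathcal H_0$, where $\mathcal H_0$ is the Schwarzschild Fermat norm of $\mathbf p$. Let $(\boldsymbol\xi_x,\boldsymbol\xi_p)$ be the first-order displacement of the ray. Let $(\delta\mathbf x,\delta\mathbf p)$ be any variation through unperturbed rays with $\mathcal H_0=1$. In the linearized Hamilton equations the Hessian of $\mathcal H_0$ cancels from the combination

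$$
\frac{d}{dt}\big(\boldsymbol\xi_p\cdot\delta\mathbf x-\boldsymbol\xi_x\cdot\delta\mathbf p\big)=\delta\nu .\tag{25}
$$

Since $\nu=O(r^{-3})$, we have $\boldsymbol\xi_p=O(|t|^{-3})$ and $\boldsymbol\xi_x=O(t^{-2})$ as $t\to-\infty$. There $\delta\mathbf x=O(|t|)$ and $\delta\mathbf p=O(1)$, so the bracket tends to zero.

Now choose a variation that fixes the *outgoing* direction $\mathbf e_{\rm out}$. As $t\to+\infty$ we have $\delta\mathbf p=O(t^{-2})$ and $\boldsymbol\xi_x=O(t)$. The transverse part of $\delta\mathbf x$ tends to the variation $\delta\mathbf b_{\rm out}$ of the outgoing impact vector, and its longitudinal part stays bounded. Also $\boldsymbol\xi_p$ tends to the change $\Delta\mathbf e_{\rm out}$ of the outgoing direction. Integrating Eq. (25) gives

$$
\Delta\mathbf e_{\rm out}\cdot\delta\mathbf b_{\rm out}=\delta T,\qquad
\mathbf b_{\rm out}=b\Big(\mathbf e_1\cos\frac{\varphi_S}2+\mathbf e_2\sin\frac{\varphi_S}2\Big).\tag{26}
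$$

There are two such variations. The first changes $b$ within the plane. It rotates $\mathbf e_1$ and $\mathbf e_2$ by $-d\varphi_S/2$, so that $dm_1=-m_2\,d\varphi_S/2$ and $dm_2=m_1\,d\varphi_S/2$. The second rotates the ray about $\mathbf e_{\rm out}$. They give respectively the in-plane angle $\Delta\varphi$ and the deflection $\Delta\zeta$ along $\mathbf e_3$:

$$
\Delta\varphi=\varphi_S-\sum_{i=1}^3\frac{dT_i}{db}\,m_i^2+\frac{d\varphi_S}{db}(T_1-T_2)\,m_1m_2,\tag{27}
$$

$$
\Delta\zeta=\frac{2m_3}{b}\Big[(T_1-T_3)\,m_1\cos\frac{\varphi_S}2+(T_2-T_3)\,m_2\sin\frac{\varphi_S}2\Big].\tag{28}
$$

With the quadratures (23) and (24), this is our main result. It holds for every orientation and every fixed $b>3\sqrt3M$, up to $O(\mu^4)$. We write $\Delta\varphi=\varphi_S+\Delta\varphi_G+\Delta\varphi_{NL}$ according to the two parts of $T$.

Let us compare with the known limits, taking $Q=0$. To first order in $\epsilon$, with $c=\cos\phi$, Eq. (20) gives $x=c+\epsilon(1-c^2/2)$. The integrands are then

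$$
\begin{gathered}
A_1=3c^2-1+\epsilon(\tfrac32c+c^3),\qquad A_2=[3c+\epsilon(2+c^2)]\sin\phi,\qquad A_3=1+\tfrac32\epsilon c,\\
\frac{b^4w_0}{\mu^2}=-\tfrac12c^2+\tfrac13c^4+\epsilon\big(-c+\tfrac7{30}c^3+\tfrac1{12}c^5\big),\qquad
\frac{b^4w_2}{\mu^2}=-\tfrac12c^4-\tfrac{12}7\epsilon c^3 .
\end{gathered}
$$

The full integrands vanish at the endpoints, so we may integrate over $|\phi|<\pi/2$. Listing the values for $i=1,2,3$, we find

$$
\begin{aligned}
T_i^G&=-\frac{\mu^2}{b^3}\Big[\frac{\pi}{64}(17,5,2)+\frac{16M}{35b}(14,5,2)+\cdots\Big],\\
T_i^{NL}&=\frac{\eta\mu^2}{b^5}\Big[\frac{3\pi}{256}(41,15,16)+\frac{32M}{105b}(49,20,21)+\cdots\Big].
\end{aligned}\tag{29}
$$

Equations (27) and (28) become

$$
\begin{aligned}
\Delta\varphi_G=-\frac{\mu^2}{b^4}\Big\{&\frac{3\pi}{64}(17m_1^2+5m_2^2+2m_3^2)\\
&+\frac Mb\Big[\frac{64}{35}(14m_1^2+5m_2^2+2m_3^2)-\frac{3\pi}{4}m_1m_2\Big]+\cdots\Big\},
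\end{aligned}\tag{30}
$$

$$
\begin{aligned}
\Delta\varphi_{NL}=\frac{\eta\mu^2}{b^6}\Big\{&\frac{15\pi}{256}(41m_1^2+15m_2^2+16m_3^2)\\
&+\frac Mb\Big[\frac{64}{35}(49m_1^2+20m_2^2+21m_3^2)-\frac{39\pi}{32}m_1m_2\Big]+\cdots\Big\},
\end{aligned}\tag{31}
$$

$$
\Delta\zeta=\Big(-\frac{15\pi}{32}\frac{\mu^2}{b^4}+\frac{75\pi}{128}\frac{\eta\mu^2}{b^6}\Big)m_1m_3+\cdots .\tag{32}
$$

For $m_3=1$ the leading terms reproduce Eq. (1). For $M=0$ the terms in $\eta$ reproduce both components found by Kim and Lee [3].

For $T_3^{NL}$ the substitution $\sqrt f\,x=\cos\chi$ removes the orbit from the integral. With $\lambda=1-3u/2$ we have $d\phi=\sqrt f\,d\chi/\lambda$, and

$$
T_3^{NL}=\frac{\eta\mu^2}{2b^5}\int_{-\pi/2}^{\pi/2}\cos^4\!\chi\;\mathcal G(\epsilon\cos\chi)\,d\chi,\qquad
\mathcal G(z)=\frac{K^2}{f^{3/2}\lambda},\quad z=u\sqrt{1-u}.\tag{33}
$$

By Lagrange inversion $u(z)$ has positive Taylor coefficients. Its series therefore converges up to its first positive singularity, $z=2/(3\sqrt3)$, where $u=2/3$. Both statements then hold for $\mathcal G$, whose coefficients are $[u^j]K^2f^{-(j+5)/2}$. Since $(j+5)c_{j+4}=(j+6)c_{j+6}$, the derivative $-dT_3^{NL}/db$ agrees with Eq. (13) term by term. This proves that Eq. (13) converges for all $b>3\sqrt3M$.

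For a general orientation the last term of Eq. (27) can have either sign, and $d\varphi_S/db$ diverges at the photon sphere. Nevertheless, for every $M>0$, every $b>3\sqrt3M$ and every $\mathbf m$,

$$
\Delta\varphi_{NL}>\frac{5\,T^{NL}}{b}>\frac{15\pi}{256}\frac{\eta\mu^2}{b^6}\big(41m_b^2+15m_{\rm in}^2+16m_3^2\big).\tag{34}
$$

The right side is the flat-space angle for the same incoming ray. Both inequalities become equalities as $M\to0$, so the constants are optimal.

To prove Eq. (34), write $T^{NL}=\eta\mu^2\tau/2b^5$. It suffices to show that $\partial\tau/\partial\epsilon>0$ when $\mathbf m$ is held fixed relative to either asymptote. For the outgoing asymptote, Eq. (26) reads

$$
\Delta\varphi_{NL}=\frac{\eta\mu^2}{2b^6}\Big(5\tau+\epsilon\frac{\partial\tau}{\partial\epsilon}\Big),
$$

which gives the first inequality. For the incoming asymptote, $\tau(\epsilon)>\tau(0)$ gives the second. The $m_3^2$ part of $\tau$ has a positive derivative by Eq. (33), so only the part in the orbital plane remains.

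Define

$$
X=4F^2x^2,\qquad Y=K^2\dot x^2,\qquad \rho=\frac{2F}{K},\qquad \tan\sigma=-\frac{\dot x}{\rho x},\quad |\sigma|<\frac\pi2 .
$$

Then $A_1+iA_2=\sqrt{X+Y}\,e^{i(\phi+\sigma)}$. Using $\ddot x=-\lambda x$, we obtain

$$
1+\dot\sigma=\frac{a_1X+a_2Y}{X+Y},\qquad a_1=1+\frac{\lambda}{\rho},\qquad a_2=1+(u\rho)' .\tag{35}
$$

We first show that on $0\le u\le2/3$ the functions $\rho$, $a_1$ and $a_2$ are positive and decreasing, and that

$$
\rho^2>\lambda,\qquad a_1\le2a_2,\qquad a_2\le2a_1 .\tag{36}
$$

Equation (6) gives $1+\rho=3/(fK)$ and $fK=\sum6u^j/[(j+2)(j+3)]$. Kaluza's theorem [14] states that if a power series has positive, log-convex coefficients, then all nonconstant coefficients of its reciprocal are nonpositive. It applies to $fK$. Hence $\rho=2-\frac32u-\cdots$ and $a_2=3-3u-\cdots$ are decreasing and concave, with $\rho\le2$ and $a_2\le3-3u$.

The relations below Eq. (6) also give $u\rho'=(1+\rho)(2-\rho/f)$. Since $\rho'<0$, we have $\rho\ge2f\ge2/3$. The first inequality in Eq. (36) follows, because $4f^2-\lambda=4u^2-\frac{13}2u+3$ has no real zero.

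At $u=2/3$ we have $\rho=4/(12-9\ln3)-1<0.9$ and $a_2=3(1-\rho^2)>\frac12$. Concavity then gives $2a_2\ge1+5\lambda\ge a_1$. We also have $2a_1\ge2+\lambda\ge3-3u\ge a_2$. Finally,

$$
a_1'=-\frac{3}{2\rho^2}\Big[\rho+\Big(\frac23-u\Big)\rho'\Big]<0,
$$

since by concavity the bracket is at least $\rho(2/3)$. This establishes Eq. (36) and the monotonicity.

By Eq. (35), $\phi+\sigma$ increases along the ray. Let $s\ge0$ be its change measured from the chosen asymptote. Its total range is $s_*=2\pi+\varphi_S$, which increases with $\epsilon$. The planar part of $\tau$ is

$$
(1-m_3^2)\int_0^{s_*}W\cos^2(s-s_0)\,ds,\qquad W=\frac{x^4(X+Y)^2}{a_1X+a_2Y},\tag{37}
$$

where $s_0$ depends only on the direction of $\mathbf m$ relative to that asymptote.

Regard $W$ as a function of $\epsilon$ and $x$, with $Y=K^2(1-x^2+\epsilon x^3)$. By Eq. (36) it is nondecreasing in $X$ and in $Y$. Raising $\epsilon$ at fixed $x>0$ raises $X$ and $Y$ and lowers $a_1$ and $a_2$, so $\partial_\epsilon W|_x>0$. When $x$ is raised at fixed $\epsilon$, the only adverse change is $x\,\partial_x\dot x^2=-2\lambda x^2$. Since $\partial_Y\ln W\le2/X$,

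$$
x\,\partial_x\ln W\ge4-\frac{4\lambda}{\rho^2}>0 .
$$

On the half of the ray next to the chosen asymptote,

$$
s=\int_0^x\frac{d\bar x}{\sqrt{1-\bar x^2+\epsilon\bar x^3}}+\arctan\frac{\rho x}{\sqrt{1-x^2+\epsilon x^3}} .
$$

This increases with $x$ by Eq. (35), and both terms decrease with $\epsilon$. Thus $x$ increases with both $s$ and $\epsilon$, and so $\partial_sW>0$ and $\partial_\epsilon W|_s>0$ on this half. On the other half $W(s,\epsilon)=W(s_*-s,\epsilon)$, whose $\epsilon$ derivative is positive because $s_*$ increases. As $W$ vanishes at $s_*$, the integral in Eq. (37) has a positive derivative. This completes the proof of Eq. (34).

## IV. Order-of-magnitude estimation for magnetars

Let $\mathcal A$ be the ratio of the equatorial angle $\Delta\varphi_{NL}$ to its leading term $15\pi\eta\mu^2/16b^6$. By Eq. (33), $\mathcal A$ is the average of $\mathcal E(\epsilon\cos\chi)$ with weight $\cos^4\chi$, where

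$$
\mathcal E=\mathcal G+\frac z5\frac{d\mathcal G}{dz}
=\frac{K^2}{f^{3/2}\lambda}\Big[1+\frac{f}{5\lambda}\Big(\frac{6}{f^2K}-6+\frac{3u}{2f}+\frac{3u}{2\lambda}\Big)\Big].\tag{38}
$$

This function has positive Taylor coefficients in $z$, so it is increasing and convex. The mean of $\cos\chi$ is $c_5/c_4=128/45\pi$, and Jensen's inequality gives

$$
\mathcal E\Big(\frac{128\,\epsilon}{45\pi}\Big)\le\mathcal A\le\mathcal E(\epsilon).\tag{39}
$$

Consider a star of radius $r_s=5M$, which is $10.3$ km for $1.4M_{\rm sun}$. A grazing ray has $b=r_s/\sqrt{0.6}$. The upper bound is evaluated at $u=0.4$, where $K\simeq2.110$ and $\mathcal E\simeq55.6$. The lower bound is evaluated just above $u=0.347$, where $K\simeq1.870$ and $\mathcal E\simeq26.6$. Hence

$$
26<\mathcal A<56 .\tag{40}
$$

The mixed terms omitted from Eq. (1) thus supply more than 96% of the nonlinear bending at this $b$ and $\mu$.

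Part of this factor is absorbed if one replaces $b$ by $r_s$ in the leading term, as in the estimate of [1]. That estimate is still too small by a factor between 5.6 and 12.1. A further part is absorbed by using the true equatorial surface field $B_s=\mu\sqrt fK/r_s^3$.

In the Euler-Heisenberg limit, $\beta^{-2}=4\alpha/45\pi B_c^2$ and $\gamma^{-2}=7\alpha/45\pi B_c^2$, where $\alpha$ is the fine-structure constant and $B_c=4.4\times10^9$ T. For the perpendicular mode we then find

$$
2.1\,\frac{\alpha}{12}\frac{B_s^2}{B_c^2}<\Delta\varphi_{NL}<4.5\,\frac{\alpha}{12}\frac{B_s^2}{B_c^2},\tag{41}
$$

to be compared with the coefficient 1 in [1]. For $B_s=10^9$ T the angle lies between $6\times10^{-5}$ and $1.5\times10^{-4}$ rad. The angle for the parallel mode is $7/4$ times as large.

For the field $10^{11}$ T used in [1], $B_s^2/\beta^2\simeq0.11$. Already in flat space the term (14) is then half of the leading term, so higher orders in $\mu$ are needed. At such fields Eq. (2) also ceases to approximate quantum electrodynamics, for which the full one-loop indices must be used [15].

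## V. Conclusion

We have obtained the deflection of light by a massive magnetic dipole at order $\mu^2$, for any orientation and with no expansion in the mass. The equatorial formula of [1] and the flat-space formulas of [3] are its leading terms. Gravity always strengthens the nonlinear bending, as expressed by Eq. (34). Since $\Delta\varphi_G$ does not depend on polarization, the same inequality shows that for $\beta\ne\gamma$ the angular splitting of the two modes exceeds $5/b$ times their relative delay. On the equator of the Schwarzschild background we have also found the angle to all orders in $\mu$.

The expansion in $\mu$ is not uniform as $b$ approaches the capture value. The all-order series neglects the gravity of the field, and we have not determined its largest domain of convergence. Rotation, plasma, higher magnetic multipoles and conversion between the two modes are not included. Equation (26) does not depend on the particular form of $\nu$, so it can also be applied to higher multipoles and to the full one-loop indices.
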